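\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Curvature growth on products]{Curvature growth of negatively curved \\ K\"ahler metrics on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a product of complex manifolds carries no complete K\"ahler metric with sectional curvature $K\le -1$ and $Ric\ge -o(e^{2r})$, where $r$ is the distance from a point. The best earlier result allowed quadratic growth. For rotation invariant metrics, on the polydisc for example, no lower bound is needed at all.

When $Ric$ is bounded below, we rule out $K\le -a^2(1+r^2)^{-\delta}$ for every $\delta<1$. The power $1$ is optimal, which answers a question of Tam and Yu.

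For bisectional curvature we find the exact threshold: a negative upper bound and $Ric\ge -Ck(r)$ can hold together on a product if and only if $\int^\infty k^{-1/2}<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of P. Yang \cite{yan} that a product complex structure is an obstruction to pinched negative curvature. H. Seshadri \cite{ses} proved that a product of complex manifolds has no complete K\"ahler metric with sectional curvature $K\le -1$ and Ricci curvature bounded below, and he asked whether the Ricci bound can be dropped. We show that it can be replaced by a bound which grows exponentially.

Throughout, a {\it product} is a complex manifold $M=M_1\times M_2$ whose factors are connected and of positive dimension. We write $r$ for the distance from a point $o=(o_1,o_2)$, and $k:[0,\infty)\to[1,\infty)$ is a continuous nondecreasing function.

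\begin{thm}\label{mai}
Let $g$ be a complete K\"ahler metric on a product, with $K\le -1$ and $Ric\ge -k(r)$. Then
$$\int_0^R\sqrt{k(t)}\,dt\ \ge\ c\,e^{R}\qquad\text{for all } R\ge 2,$$
where $c>0$ is a universal constant. In particular there is no such metric if $k(t)=o(e^{2t})$.
\end{thm}

Taking $k(t)=\max_{r\le t}|Ric|$, we get an estimate on every large ball.

\begin{cor}
A complete K\"ahler metric with $K\le-1$ on a product satisfies $\max_{r\le R}|Ric|\ge c^2R^{-2}e^{2R}$ for all $R\ge2$.
\end{cor}

For metrics with rotational symmetry we answer Seshadri's question in full.

\begin{thm}\label{tor}
Let $M_1$ and $M_2$ be Reinhardt domains containing the origin, for instance discs, balls or polydiscs. Then $M_1\times M_2$ has no complete K\"ahler metric with $K\le -1$ which is invariant under the rotations of the coordinates.
\end{thm}

Most of the work following \cite{ses} concerns the holomorphic bisectional curvature $Bis$; note that $K\le-1$ implies $Bis\le -1$. Seshadri and F. Zheng \cite{sz} excluded pinched negative $Bis$ on all products. L.-F. Tam and C. Yu \cite{ty} excluded $Bis\le -1$ together with $Ric\ge -C(1+r)^2$. To our knowledge this quadratic bound was the best available, even under the hypothesis $K\le -1$. In the other direction, K. Broder and H. Gaussier \cite{bg} recently solved a problem of N. Mok by constructing complete K\"ahler metrics with $Bis\le -1$ on the polydisc $\D^n$. Their theorem gives no rate for the growth of the curvature. We close the gap between \cite{ty} and \cite{bg}.

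\begin{thm}\label{bis}
Consider complete K\"ahler metrics with $Bis\le -c$ and $Ric\ge -Ck(r)$ for some constants $c,C>0$.

{\rm (a)} If $\int_0^\infty k^{-1/2}\,dt=\infty$, then no product has such a metric.

{\rm (b)} If $\int_0^\infty k^{-1/2}\,dt<\infty$, then every polydisc has such a metric, invariant under the rotations of the coordinates.
\end{thm}

Thus for $Bis$ the growth rate $(r\log r)^2$ is impossible, while $r^2(\log r)^{2+\epsilon}$ is possible. In particular Theorems \ref{mai} and \ref{tor} both become false if $K$ is replaced by $Bis$. \vspace{2mm}

The upper bound on $K$ can be relaxed as well. By \cite{ty}, a product has no complete K\"ahler metric with $K\le -a^2(1+r^2)^{-\delta}$ and $Ric\ge -C(1+r^2)^\gamma$ if $\gamma\ge0$ and $\gamma+2\delta<1$. For $\gamma=0$, Tam and Yu observed that the optimal power $\delta$ lies in $[1/2,1]$, and asked whether it is $1/2$.

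\begin{thm}\label{dec}
Let $a>0$. A product has no complete K\"ahler metric with $K\le -a^2(1+r^2)^{-\delta}$ and $Ric\ge -k(r)$ in either of the following cases:

{\rm (a)} $0<\delta<1$ and $\log k(t)=o(t^{1-\delta})$;

{\rm (b)} $\delta=1$, $a^2=\alpha(\alpha-1)$ with $\alpha>2$, and $k(t)=o(t^{2\alpha-4})$.

\noindent For each $\delta>1$ and some $a>0$, there is such a metric on $\C^n$ with $k$ constant.
\end{thm}

So the optimal power is $1$, for every $\gamma\geq0$. \vspace{2mm}

{\bf Remark:} We do not settle Seshadri's question for metrics which have neither symmetry nor a growth bound, and we do not claim that the rate $e^{2r}$ is sharp. The rates $e^{2r}$ and $r^{2\alpha-4}$ also appear in E. Hsu's work \cite{hsu} on the Dirichlet problem at infinity. \vspace{2mm}

Here is an outline of the proofs. As in \cite{yan} and \cite{ses}, we apply a Schwarz lemma to the projections. When the curvature is unbounded this no longer makes $M$ bi-Lipschitz to a Riemannian product. It does yield a path of length at most $C\int_0^{R+1}\sqrt k$ which goes around the ball of radius $R$, and negative curvature forces any such path to be long. In other words, we use the divergence of geodesics (cf. \cite{ger}) in place of thin triangles. This gives Theorems \ref{mai} and \ref{dec}.

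Theorem \ref{tor} needs a different idea. In the real slice of the bidisc, the bisector of the two coordinate directions is parallel along a natural family of curves. The Gauss--Bonnet formula shows that two of these curves diverge, while the Schwarz lemma keeps them a bounded distance apart.

\section{Proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. On a K\"ahler manifold the Levi form of a function $u$ in the direction $v$ is, up to a positive factor, $\Hess u(v,v)+\Hess u(Jv,Jv)$.

\subsection{Proof of Theorems \ref{mai} and \ref{dec}}
Fix $a>0$ and $0\le\delta\le1$, and put $\rho(t)=(1+t^2)^{\delta/2}$. Let $g$ be a complete K\"ahler metric on a product $M$ with
$$K\le -a^2\rho(r)^{-2},\qquad Ric\ge -k(r).$$
The universal cover is again a product. It satisfies the same bounds, because lifting does not decrease $r$. So we assume that $M$ is a Cartan--Hadamard manifold. Then $M_1$ and $M_2$ are contractible, hence noncompact. Since $K\le 0$, we also have $K\ge -k(r)$.

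We first prove a Schwarz lemma which allows the curvature of the target to decay. It combines the bounded plurisubharmonic functions of Greene and Wu \cite{gw} with the maximum principle argument of G. Liu's three circle theorem \cite{liu}.

\begin{lem}\label{sch}
There is a constant $C_0$, depending only on $a$, such that every holomorphic map $\Phi:M\to M$ satisfies
$$|d\Phi(v)|\le C_0\,\rho\big(r(\Phi(p))\big)\sqrt{k(r(p)+1)}\ |v|\qquad (p\in M,\ v\in T_pM).$$
\end{lem}

\begin{proof}
Let $q=\Phi(p)$ and $\lambda=\rho(r(q))$. At a point at distance $t$ from $q$ we have
$$\rho(r)^2\le 2\big(1+r(q)^2+t^2\big)^\delta\le 2(\lambda^2+t^2).$$
Hence, if $s$ denotes the distance from $q$ in the metric $g'=\lambda^{-2}g$, the curvature of $g'$ is at most $-a^2/(2+2s^2)$. Let $f_0$ solve $f_0''=a^2f_0/(2+2s^2)$ with $f_0(0)=0$ and $f_0'(0)=1$. It grows like $s^\beta$, where $\beta>1$ and $\beta(\beta-1)=a^2/2$. So we can define
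$$G=-\int_s^\infty\frac{dt}{f_0(t)}<0 .$$
As $s\to0$ we have $G=\log s+c_0+o(1)$, where $c_0$ depends only on $a$. The Hessian comparison theorem gives
$$\Hess G\ge \frac{f_0'}{f_0^2}\,(g'-2\,ds\otimes ds).$$
Since $ds(w)^2+ds(Jw)^2\le g'(w,w)$ for all $w$, the function $G$ is plurisubharmonic.

Now let $\kappa=\sqrt{k(r(p)+1)}\geq1$ and $d_p=d(p,\cdot)$. On the punctured unit ball about $p$ put
$$\psi=\log\tanh(\kappa d_p/2)-\log\tanh(\kappa/2)\le0 .$$
On this ball $K\ge-\kappa^2$, so $\Hess d_p\le\kappa\coth(\kappa d_p)\,g$. It follows that the Levi form of $\psi$ in the direction $\nabla d_p$ is nonpositive. For $0<\epsilon<1/2$ the function $\chi(t)=(1-\epsilon)t+\epsilon(1-e^t)$ has $\chi'>0$ and $\chi''<0$ on $(-\infty,0]$. So the Levi form of $\chi(\psi)$ in that direction is strictly negative.

The function $G\circ\Phi-\chi(\psi)$ is negative where $d_p=1$. It tends to $-\infty$ at $p$, because $G\circ\Phi\le\log d_p+O(1)$. If it were positive somewhere, it would have an interior maximum. There it would be smooth, with positive Levi form in the direction $\nabla d_p$, which is impossible. Letting $\epsilon\to0$ we get $G\circ\Phi\le\psi$. Comparing the two sides along $\exp_p(tv)$ as $t\to 0$ gives
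$$e^{c_0}\lambda^{-1}|d\Phi(v)|\le\frac{\kappa\,|v|}{2\tanh(\kappa/2)}\le\frac{\kappa\,|v|}{2\tanh(1/2)} .$$
\end{proof}

\begin{klem}\label{key}
Let $f$ solve $f''=a^2\rho^{-2}f$ with $f(0)=0$ and $f'(0)=1$. Then for every $R>0$,
$$\int_0^{R+1}\sqrt{k(t)}\,dt\ \ge\ \frac{\pi}{10\,C_0}\ \inf_{t\ge R}\frac{f(t)}{\rho(t)} .$$
\end{klem}

\begin{proof}
The metric $\hat g=\rho(r)^{-2}g$ is complete, since $\delta\le1$. For a piecewise smooth curve $\gamma$ in $M_1$, let
$$\ell_1(\gamma)=\sup_{y\in M_2}\ \operatorname{length}_{\hat g}(\gamma\times\{y\}),$$
and let $D_1(x)$ be the infimum of $\ell_1$ over curves from $o_1$ to $x$. Define $\ell_2$ and $D_2$ on $M_2$ in the same way. Note that $\ell_i$ is subadditive under concatenation.

Let $\pi_i:M\to M_i$ be the projections. Apply Lemma \ref{sch} to all the maps $p\mapsto(\pi_1(p),y)$ and $p\mapsto(x,\pi_2(p))$. For every curve $\sigma$ in $M$ we obtain
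\begin{equation}\label{len}
\ell_i(\pi_i\circ\sigma)\le C_0\int_\sigma\sqrt{k(r+1)},\qquad i=1,2,
\end{equation}
where the integral is with respect to $g$-arclength. In particular $D_i$ is finite and continuous. It is also proper, because $D_1(x)\ge d_{\hat g}(o,(x,o_2))$ and similarly for $D_2$. As $M_i$ is connected and noncompact, $D_i$ takes every value in $[0,\infty)$.

Put
$$D(x,y)=\max\{D_1(x),D_2(y)\},\qquad N=C_0\int_0^{R+1}\sqrt{k(t)}\,dt .$$
By (\ref{len}), applied to geodesics from $o$, we have $D<N$ on $\{r\le R\}$. Choose $x_*$ and $y_*$ with $D_1(x_*)=D_2(y_*)=N$.

We claim that any point $(x,y)$ with $D(x,y)=N$ can be joined to $(x_*,y_*)$ within $\{D\ge N\}$ by a curve of $\hat g$-length at most $5N$. Suppose for instance that $D_1(x)=N$. Going through $o_2$, we find a curve $\gamma_2$ from $y$ to $y_*$ with $\ell_2(\gamma_2)\le 5N/2$. Likewise there is a curve $\gamma_1$ from $x$ to $x_*$ with $\ell_1(\gamma_1)\le5N/2$. Then $\{x\}\times\gamma_2$ followed by $\gamma_1\times\{y_*\}$ has the required properties.

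Since $D$ is proper, each of two opposite geodesic rays from $o$ contains a point with $D=N$. By the claim, these two points are joined within $\{r>R\}$ by a curve of $\hat g$-length at most $10N$. The radial projection of this curve to the unit sphere of $T_oM$ joins antipodal points. By Rauch's theorem, the radial projection sends a vector $v$ to a vector of length at most $|v|_g/f(r)=\rho(r)|v|_{\hat g}/f(r)$. Hence $\pi\le10N\sup_{t\ge R}\rho(t)/f(t)$.
\end{proof}

For Theorem \ref{mai} take $a=1$ and $\delta=0$. Then $f=\sinh$, and the Key Lemma gives $\int_0^R\sqrt k\ge c\sinh(R-1)$, as required.

Next let $0<\delta<1$. Since $\rho\le\rho(t)$ on $[0,t]$, Sturm comparison gives $f(t)/\rho(t)\ge a^{-1}\sinh(at/\rho(t))$. The function $t/\rho(t)$ is increasing and asymptotic to $t^{1-\delta}$. So $\log k(R+1)\ge cR^{1-\delta}$ for large $R$, which proves Theorem \ref{dec}(a).

If $\delta=1$ and $a^2=\alpha(\alpha-1)$, then $f$ grows like $t^\alpha$. So $\int_0^{R+1}\sqrt k\ge cR^{\alpha-1}$ for large $R$, which proves Theorem \ref{dec}(b). The example for $\delta>1$ is given in Section \ref{exa}. \qed

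\subsection{Proof of Theorem \ref{tor}}
Suppose that $g$ is such a metric, and let $o$ be the origin. Let $z$ and $w$ be the first coordinates of $M_1$ and $M_2$. The set where all other coordinates vanish is the fixed set of a group of isometries. So its component through $o$ is complete and totally geodesic. This component is a product of two discs centred at $0$, of finite or infinite radius. Complex curves in $M$ have Gauss curvature at most $-1$, so the Ahlfors--Schwarz lemma shows that both radii are finite. We may therefore assume that $M=\D^2$.

By averaging, $g$ has a potential $\phi$ which depends only on $|z|$ and $|w|$. Hence complex conjugation is an isometry. Its fixed set $\Sigma=(-1,1)^2$ is totally geodesic, and so it is a Cartan--Hadamard surface with $K\le-1$. The two coordinate axes of $\Sigma$ are the fixed sets of the isometries $(z,w)\mapsto(\pm z,\mp w)$, so they are orthogonal geodesics. In geodesic polar coordinates about $o$, the metric of $\Sigma$ is $dr^2+j^2d\theta^2$, where
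\begin{equation}\label{jac}
j_{rr}=-Kj\ge0,\qquad j_r\ge\cosh r,\qquad j_r(0,\theta)=1 .
\end{equation}
The quadrant $\Sigma_+=(0,1)^2$ is the sector $0<\theta<\pi/2$, with $\theta=0$ on the $z$-axis.

On $\Sigma_+$ we also use the coordinates $x=\log z<0$ and $y=\log w<0$. After multiplying $\phi$ by a constant, the metric is
$$\phi_{xx}\,dx^2+2\phi_{xy}\,dx\,dy+\phi_{yy}\,dy^2 .$$
Let $P=|\partial_x|$ and $Q=|\partial_y|$. We need three facts.

\begin{enumerate}
\item[(i)] $P\le1/\sinh|x|$ and $Q\le1/\sinh|y|$. This is the Ahlfors--Schwarz lemma on the discs $\D\times\{w\}$ and $\{z\}\times\D$.
\item[(ii)] $e^{-x}P$ is nondecreasing in $x$, and $e^{-y}Q$ is nondecreasing in $y$. Indeed, these are the densities of the metrics induced on the same discs, so their logarithms are radial subharmonic functions.
\item[(iii)] $r_x\ge0$ and $r_y\ge0$. Indeed, $r$ is rotation invariant and convex, hence plurisubharmonic.
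\end{enumerate}

We study the level curves of $L=\log(P/Q)$ in $\Sigma_+$. The next lemma is in the spirit of Hazzidakis' bound on the total curvature of a Chebyshev net.

\begin{klem}\label{ang}
The function $L$ has no critical points. If $\Gamma$ is a compact arc of a level curve of $L$ contained in $\{r\ge R\}$, then the oscillation of $\theta$ on $\Gamma$ is at most $\pi/\cosh R$.
\end{klem}

\begin{proof}
The Christoffel symbols of a Hessian metric are $\langle\nabla_{\partial_i}\partial_l,\partial_m\rangle=\frac12\phi_{ilm}$. Hence the $1$-forms $\langle\nabla\partial_x,\partial_y\rangle$ and $\langle\nabla\partial_y,\partial_x\rangle$ are equal. For the unit vector fields $u=\partial_x/P$ and $v=\partial_y/Q$ this gives
$$\langle\nabla(u+v),\,v-u\rangle=\langle\nabla u,v\rangle-\langle\nabla v,u\rangle=-\langle u,v\rangle\,dL .$$
So the orthonormal frame $E=(u+v)/|u+v|$, $E^\perp=(v-u)/|v-u|$ has connection form $\mu\,dL$ for a smooth function $\mu$. Since $d\mu\wedge dL=\pm K\,dA$ never vanishes, $L$ has no critical points. Moreover, $E$ is parallel along $\Gamma$.

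By (iii) we have $\langle E,\partial_r\rangle\ge0$. So the oriented angle $\vartheta$ from $\partial_r$ to $E$ is a smooth function with values in $[-\pi/2,\pi/2]$. The polar frame has connection form $j_r\,d\theta$, so $d\vartheta+j_r\,d\theta=0$ along $\Gamma$. Therefore
\begin{equation}\label{hol}
\Big|\int_{\Gamma'}j_r\,d\theta\Big|\le\pi\qquad\text{for every subarc }\Gamma'\subset\Gamma .
\end{equation}

Let $\theta_1<\theta_2$ be two values of $\theta$ on $\Gamma$. Choose a subarc $\Gamma'$ running from $\theta=\theta_1$ to $\theta=\theta_2$, with $\theta_1<\theta<\theta_2$ at its interior points. This simple arc cuts off a bounded region $T$ from the half-strip $[0,\infty)\times[\theta_1,\theta_2]$ in the $(r,\theta)$-plane, and $T$ contains $[0,R)\times[\theta_1,\theta_2]$. By Green's formula and (\ref{jac}),
$$\int_{\Gamma'}j_r\,d\theta=(\theta_2-\theta_1)+\iint_Tj_{rr}\,dr\,d\theta\ \ge\int_{\theta_1}^{\theta_2}j_r(R,\theta)\,d\theta\ \ge(\theta_2-\theta_1)\cosh R .$$
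Together with (\ref{hol}), this proves the lemma.
\end{proof}

For $p=(x,y)\in\Sigma_+$ let $m(p)=\max\{|x|,|y|\}$. For $m>0$ let $q_m$ be the point $x=y=-m$.

\begin{lem}\label{cor}
If $|L(p)|\le b$ and $m=m(p)$, then
$$d(p,q_m)\le e^b\qquad\text{and}\qquad r(p)\le\frac{e^b}{m}+\int_m^\infty\frac{dt}{\sinh t}.$$
\end{lem}

\begin{proof}
By symmetry assume that $p=(-m,y)$ with $-m\le y<0$. By (i) we have $Q(p)\le e^bP(p)\le e^b/m$. Then (ii) gives
$$Q(-m,y')\le e^{y'-y}\,e^b/m\qquad\text{for all }y'\le y .$$
Integrating over $[-m,y]$ proves the first inequality. Integrating over $(-\infty,y]$ shows that $p$ is within distance $e^b/m$ of the point $z=e^{-m}$, $w=0$. By (i), the distance of that point from $o$ is at most $\int_m^\infty dt/\sinh t$.
\end{proof}

We now finish the proof of Theorem \ref{tor}. The functions $P/z$ and $Q/w$ extend to smooth positive functions on $\Sigma$. So do $z/(r\cos\theta)$ and $w/(r\sin\theta)$, because $\exp_o$ is a diffeomorphism which preserves the axes. Thus
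$$L=\log\cot\theta+h,\qquad h\in C^\infty(\Sigma).$$
Regard $L$ as a function on $[0,\infty)\times(0,\pi/2)$. Each level set $\{L=b\}$ is then a $1$-manifold with exactly one boundary point, which lies on $\{r=0\}$. Its intersection with each set $\{r\le R\}$ is compact. So the component $\Gamma_b$ containing the boundary point is a half-line which starts at $o$ and along which $r\to\infty$.

Fix $R$ with $\cosh R=12$. As $h$ is bounded on $\{r\le R\}$, we can choose $b>0$ so large that $\theta\le\pi/12$ on $\Gamma_b\cap\{r\le R\}$ and $\theta\ge5\pi/12$ on $\Gamma_{-b}\cap\{r\le R\}$. Every other point of $\Gamma_{\pm b}$ is joined to $\{r=R\}$ by an arc of $\Gamma_{\pm b}$ lying in $\{r\ge R\}$. By Key Lemma \ref{ang},
\begin{equation}\label{sep}
\theta\le\pi/6\ \text{ on }\Gamma_b,\qquad\theta\ge\pi/3\ \text{ on }\Gamma_{-b}.
\end{equation}

Along either curve, $m(p)\to\infty$ as $p\to o$. By Lemma \ref{cor}, $m(p)\to0$ as $r(p)\to\infty$. So for each $m>0$ there are points $p_m^\pm\in\Gamma_{\pm b}$ with $m(p^\pm_m)=m$. By Lemma \ref{cor} again,
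$$d(p_m^+,p_m^-)\le2e^b .$$
As $m\to0$ both points leave every compact subset of $\D^2$, so $r(p_m^\pm)\to\infty$ by completeness. By (\ref{sep}) they subtend an angle of at least $\pi/6$ at $o$. Since $K\le0$, it follows that $d(p_m^+,p_m^-)\to\infty$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{bis}(a)}
We follow the scheme of Tam and Yu, with Grigor'yan's volume test in place of Takegoshi's maximum principle. We recall the two results that we need.

\begin{thm}\label{loc}{\rm (Local Schwarz lemma \cite[Lemma 2.1]{ty})}
Let $\Phi:M\to M'$ be a holomorphic map between complete K\"ahler manifolds. Suppose that $Ric\ge-\kappa$ on the ball $B(p,2)\subset M$, where $\kappa\ge1$, and that $Bis\le-c<0$ on $M'$. Then $|d\Phi_p|^2\le C\kappa/c$, where $C$ depends only on $\dim M$.
\end{thm}

\begin{thm}\label{gri}{\rm (\cite[Theorem 9.1]{gri}, \cite{prs})}
Let $V(R)$ be the volume of the ball of radius $R$ about a fixed point of a complete Riemannian manifold. If $\int^\infty R\,dR/\log(2+V(R))=\infty$, then the manifold is stochastically complete. Consequently it carries no bounded positive smooth function $u$ with $\Delta u\ge\lambda u$ for a constant $\lambda>0$.
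\end{thm}

Suppose that $g$ is a metric as in Theorem \ref{bis} on a product of dimension $n$. Let $g_1$ and $g_2$ be the complete metrics induced on $M_1\times\{o_2\}$ and $\{o_1\}\times M_2$. Theorem \ref{loc}, applied to the maps $(x,y)\mapsto(x,o_2)$ and $(x,y)\mapsto(o_1,y)$, gives
\begin{equation}\label{low}
g_1\oplus g_2\le C\,k(r+2)\,g .
\end{equation}
Let $U$ be the unit ball about $o_2$ in $(M_2,g_2)$. Applying Theorem \ref{loc} to $(x',y)\mapsto(x,y)$ at the points of $\{o_1\}\times U$, we get
\begin{equation}\label{upp}
g|_{\{x\}\times U}\le Cg_2,\qquad\text{with $C$ independent of }x\in M_1 .
\end{equation}

Let $W_R$ be the ball of radius $R$ about $o_1$ in $(M_1,g_1)$, and let $V(R)$ be its volume. By (\ref{upp}), $W_R\times U\subset B(o,2R-2)$ for large $R$. So (\ref{low}) and Bishop's volume comparison give
$$V(R)\Vol_{g_2}(U)\le C\,k(2R)^n\Vol_g B(o,2R)\le\exp\big(CR\sqrt{k(2R)}\big).$$
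If $\int^\infty k^{-1/2}=\infty$, then Theorem \ref{gri} applies to $(M_1,g_1)$.

A nonzero vector $\xi\in T^{1,0}_{o_2}M_2$ defines a holomorphic section of $T^{1,0}M$ along $M_1\times\{o_2\}$. By the Bochner formula and $Bis\le-c$, the positive function $u(x)=|\xi|^2_{(x,o_2)}$ satisfies $\Delta_{g_1}u\ge\lambda u$ for some $\lambda>0$. But $u$ is bounded by (\ref{upp}), a contradiction. \qed

\section{Negatively curved K\"ahler metrics on $\D^n$ and $\C^n$}\label{exa}

\subsection{The polydisc}
We prove Theorem \ref{bis}(b). Broder and Gaussier \cite{bg} pull back the complex hyperbolic metric by a product of bounded complete discs, such as those of P. Jones \cite{jon}. We use their device with an explicit lacunary disc whose curvature we can prescribe.

Assume that $\int_0^\infty k^{-1/2}<\infty$. Define
$$\sigma_0=0,\qquad a_j=k(\sigma_j)^{-1/2},\qquad\sigma_{j+1}=\sigma_j+a_j/6 .$$
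The $a_j$ are nonincreasing. We have $\sigma_j\to\infty$, since otherwise the $a_j$ would be bounded away from zero. For $j\ge1$,
$$a_j^2\le a_{j-1}a_j\le6\int_{\sigma_{j-1}}^{\sigma_j}k^{-1/2}\,dt,$$
so $A=\sum a_j^2$ is finite. Define a holomorphic map $F:\D\to\ell^2$ by $F_j(z)=a_jz^{2^j}$, $j\ge0$. Then $|F|^2\le A$.

Let $I_j=\{1-2^{-j}\le|z|<1-2^{-j-1}\}$. On $I_j$ we have $|z|^{2^j-1}\ge1/3$, and so
\begin{equation}\label{der}
|F'|\ge|F_j'|\ge2^ja_j/3 .
\end{equation}
Hence a curve which crosses $I_j$ has length at least $a_j/6$ in the metric $|F'|^2|dz|^2$. So the points of $I_j$ are at distance at least $\sigma_j$ from $0$, and this metric is complete.

We next bound $F''$ on $I_j$. We have $F_0''=0$. For $1\le i\le j$ we have $|z|\ge1/2$, so $|F_i''|\le2^{j+1}|F_i'|$. For $i>j$ we have $|F_i''|\le4^{i+1}a_j\exp(-2^{i-j-1})$, and the sum of these terms is at most $C4^ja_j$. By (\ref{der}) we get $|F''|\le C2^j|F'|$, and then
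\begin{equation}\label{sec}
|F''|/|F'|^2\le C/a_j=C\sqrt{k(\sigma_j)}\qquad\text{on }I_j .
\end{equation}

Let $Z=(F(z_1),\dots,F(z_n))$ and $\Lambda=2nA$. Let $g$ be the metric on $\D^n$ with K\"ahler form
$$-\frac{\sqrt{-1}}{2}\,\Lambda\,\partial\bar\partial\log\big(\Lambda-|Z|^2\big).$$
It is rotation invariant. Since $|Z|^2\le\Lambda/2$, we have $g_0\le g\le4g_0$, where $g_0=\sum|F'(z_i)|^2|dz_i|^2$. So $g$ is complete, and $r\ge\sigma_j$ whenever some $z_i$ lies in $I_j$.

The metric $g$ is induced by $Z$ from the complex hyperbolic metric on the ball of radius $\sqrt\Lambda$ in Hilbert space. The Gauss equation applies, since the finite-dimensional truncations of $Z$ converge locally uniformly with all derivatives. For unit vectors $u,v$ it reads
$$Bis(u,v)=Bis_{\rm ball}(u,v)-2\,|II(u,v)|^2 ,$$
and $Bis_{\rm ball}$ lies between two negative constants. The Christoffel symbols of the ball are $(\langle u,Z\rangle v+\langle v,Z\rangle u)/(\Lambda-|Z|^2)$, which are bounded on $|Z|^2\le\Lambda/2$. So (\ref{sec}) gives
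$$|II|\le C\Big(1+\max_i\frac{|F''(z_i)|}{|F'(z_i)|^2}\Big)\le C\sqrt{k(r)} .$$
Thus $-Ck(r)\le Bis\le-c$, and in particular $Ric\ge-Ck(r)$. \qed

\subsection{Complex Euclidean space}
For the last assertion of Theorem \ref{dec} we use the metric $g_{i\bar j}=\partial_i\partial_{\bar j}\,e^{|z|^2}$, which Seshadri \cite{ses} adapted from P. Klembeck \cite{kle}. We show that its curvature is bounded and that
\begin{equation}\label{log}
K\le-\frac{c}{(1+r^2)\log(2+r)} .
\end{equation}
The corresponding bound for $Bis$ is noted in \cite{ty}.

Put $t=|z|^2$ and $\epsilon=1/(1+t)$. The radial length element is a constant multiple of $\sqrt{1+t}\,e^{t/2}\,d|z|$. So $g$ is complete and $1+r^2$ is comparable to $e^t$.

By symmetry we may work at a point $(z_1,0,\dots,0)$, in the unitary frame given by the coordinate directions. A $U(n-1)$-invariant K\"ahler curvature tensor $T$ at this point is determined by the triple
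$$(T_1,T_2,T_3)=(T_{1\bar11\bar1},\,T_{1\bar12\bar2},\,T_{2\bar22\bar2}).$$
If $Rm$ is the curvature tensor of $g$, direct differentiation shows that $-e^tRm$ has the triple $(\epsilon+\epsilon^3,\epsilon,2)$. In particular the curvature is bounded.

Let $h=\operatorname{diag}(\lambda,\mu,\dots,\mu)$ with $\lambda,\mu\ge0$. The tensor $h_{i\bar j}h_{l\bar m}+h_{i\bar m}h_{l\bar j}$ has the triple $(2\lambda^2,\lambda\mu,2\mu^2)$. Its sectional curvature is nonnegative, as it is a limit of Fubini--Study curvature tensors. Every positive triple with $T_1T_3\ge4T_2^2$ is the sum of two such triples, one of them with $\mu=0$. Now write
$$(\epsilon+\epsilon^3,\ \epsilon,\ 2)=\tfrac\epsilon4\,(2,1,2)+\big(\tfrac\epsilon2+\epsilon^3,\ \tfrac{3\epsilon}4,\ 2-\tfrac\epsilon2\big).$$
The last triple has $T_1T_3-4T_2^2=\epsilon(1-\epsilon)^2(1-\epsilon/2)\ge0$. The triple $(2,1,2)$ is that of the Fubini--Study metric, whose sectional curvature is positive. Hence $K\le-c\,\epsilon\,e^{-t}$, which is (\ref{log}).

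So for each $\delta>1$ there is $a>0$ with $K\le-a^2(1+r^2)^{-\delta}$, and the power $1$ in Theorem \ref{dec} cannot be increased.

\end{document}
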